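# Shell Effects on the Energy and Capacitance of a Spherical Quantum Dot at Arbitrary Electron Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the ground state interaction energy of $N$ electrons on a sphere in the limit of extreme confinement. The result holds for open as well as closed shells, includes all correlations within the open shell, and has an error $O(\sqrt N)$. It contains an oscillating term of order $\sqrt N\ln N$, with cusps at every quarter of a shell. We also prove that at closed and half-filled shells the self-capacitance tends to zero, as $2\pi/\ln N$ times its classical value. The classical value is recovered uniformly in $N$ when the addition energy is averaged over many more than $\ln N$ electrons, and this threshold is sharp.

---

The addition spectrum of a quantum dot is usually described by combining single-particle levels with the charging energy of a classical capacitor [1]. This picture is hardest to test when a degenerate shell is partly filled, because the interaction must then be diagonalized in a space of exponentially large dimension. Belkhir [2] did so numerically for up to 30 electrons on a sphere of radius $R$ much smaller than the effective Bohr radius $a_0$. He found an energy close to $N(N-1)e^2/2\epsilon R$ and a capacitance close to $C_0=\epsilon R$, with peaks in the addition energy at half filling. He concluded that the semiclassical theory holds on average, with exchange corrections of at most 25%.

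Later analytic work on the sphere has concentrated on closed shells. Loos and Gill [3] obtained their exchange energy in closed form and showed that its leading term is that of the planar electron gas. The same quantity has been studied as the Riesz energy of the harmonic ensemble [4]. Open shells have been treated numerically at small angular momentum [5], and in mean-field theory for contact interactions [6]. Energy oscillations in large planar dots have been derived within semiclassical Hartree-Fock theory [7]. To our knowledge, the many-body Coulomb energy of a large open shell has not been determined.

We solve this problem for the model of Ref. [2], with $q=2$ spin states or, for polarized electrons, $q=1$. Let $E(N)$ be the ground state interaction energy, in units of $e^2/\epsilon R$, in the limit $R/a_0\to0$. Write $N=ql^2+n$, where $n$ electrons occupy the shell $l$, which has $d=2l+1$ orbitals. Define the capacitance averaged over $h$ electrons by

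$$\frac{C_0}{C_h(N)}=\frac{E(N+h)-2E(N)+E(N-h)}{h^2}.\tag{1}$$

The self-capacitance of Ref. [2] is $C=C_1$. We prove the following.

(i) Let $g(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. For all $N$,

$$E(N)=\frac{N^2}{2}-\frac{4N^{3/2}}{3\pi\sqrt q}+\frac{\sqrt N\ln N}{16\pi\sqrt q}\Big[2g\big(2\sqrt{qN}\big)-q\Big]+O(\sqrt N).\tag{2}$$

(ii) At closed shells ($n=0$), and for $q=2$ at half-filled shells ($n=d$),

$$\frac{C_0}{C_h}=1+\frac{\ln l}{\pi h}+O\!\left(\frac{\ln(h+1)}{h}\right),\qquad 1\le h\le l.\tag{3}$$

In particular $C=2\pi C_0/[\ln N+O(1)]$ there. This is the extreme behavior, since $C_0/C\le(\ln N)/2\pi+O(1)$ for every $N$.

(iii) For all $N$ and $1\le h\le N/2$,

$$C_0/C_h=1+O\big(h^{-1}\ln N+N^{-1/2}\big).\tag{4}$$

Thus $h\gg\ln N$ suffices for the classical value to emerge. By (3), it is also necessary at closed and half-filled shells.

(iv) Let $h=\lfloor l/2\rfloor$, and let $n$ be an integer nearest to $jd/4$, with $1\le j\le4q-1$. Then

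$$\frac{C_0}{C_h}=1+(-1)^j\frac{\ln l}{2\pi l}+O(1/l).\tag{5}$$

For $q=2$ the averaged capacitance therefore also dips at one-quarter and three-quarter filling. For $q=1$ it dips at half filling.

Throughout, $c$ denotes positive absolute constants, and all error terms are uniform in $n$ and $h$. We write $\lambda_k=k(k+1)$. A primed sum runs over even $k$ with $2\le k\le2l$.

The Hamiltonian is

$$H=\frac1{2m^*R^2}\sum_i\mathbf L_i^2+\frac{e^2}{\epsilon R}\sum_{i<j}\frac1{|\Omega_i-\Omega_j|},\tag{6}$$

where the $\Omega_i$ are unit vectors. As $R/a_0\to0$ at fixed $N$, first-order degenerate perturbation theory becomes exact. Hence $E(N)$ is the lowest eigenvalue of the Coulomb term on the states of minimal kinetic energy. As in Ref. [2], the kinetic energy is not included in the capacitance.

We normalize $d\Omega$ to total mass one and use real orthonormal spherical harmonics $y_{km}$. On the shell $l$, let $T_{km}$, $0\le k\le 2l$, be the corresponding Hermitian tensor operators, orthonormal with respect to the trace. They obey $\sum_mT_{km}^2=(2k+1)/d$ and $T_{km}^T=(-1)^kT_{km}$, the transpose being taken in a basis of real orbitals. Put $B_k=\sum_mT_{km}\otimes T_{km}$. Then $\sum_kB_k=\mathcal P$ is the operator that exchanges two orbitals.

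By the expansion $|\Omega-\Omega'|^{-1}=\sum_kP_k(\Omega\cdot\Omega')$ and the Wigner-Eckart theorem, the interaction within the shell is $\sum_{k\ \rm even}v_kB_k$, with $v_k=d^2\alpha_k/(2k+1)$ and $\alpha_k=\frac12\int_{-1}^1P_l^2P_k$. For $k=2j$, the standard formula for this integral is

$$\alpha_k=\frac{A_j^2\eta_k}{d},\qquad A_j=4^{-j}\binom{2j}{j},\qquad \eta_k=\frac{d\,A_{l-j}}{(d+k)A_{l+j}}.\tag{7}$$

For a one-body operator $A$, let $\rho(A)=\sum_iA^{(i)}$, summed over the $n$ electrons of the shell. Define

$$Q_k=\sum_m\rho(T_{km})^2=\frac{n(2k+1)}d+\sum_{i\ne j}B_k^{ij}\ \ge0,\tag{8}$$

$$2G_l(n)=\min_\Psi{\sum}'v_k\langle Q_k\rangle_\Psi,\qquad X_l=d{\sum}'\alpha_k.\tag{9}$$

Since $Q_0=n^2/d$, the lowest interaction energy within the shell is $n^2/2-n(1+X_l)/2+G_l(n)$.

The closed shells can be included exactly. Let $[f]=\int f(\Omega\cdot\Omega')\,|\Omega-\Omega'|^{-1}d\Omega'$, so that $[P_k]=1/(2k+1)$ and $d[P_l^2]=1+X_l$. Let $D_l=\sum_{j<l}(2j+1)P_j$. The core has energy $(ql^2)^2/2-q[D_l^2]/2$, and it adds $ql^2-[P_lD_l]$ for each outer electron. Put $w_l=\frac12[P_l(D_l+D_{l+1})]$. Then $d\,w_l=\frac12[D_{l+1}^2-D_l^2]$, and therefore

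$$E(N)=\frac{N^2}2-q\sum_{j<l}(2j+1)w_j-nw_l+G_l(n),\qquad 0\le n\le qd.\tag{10}$$

The Legendre identity $D_l+D_{l+1}=2(1+x)P_l'+P_l$ gives $2w_l=[(1+x)(P_l^2)'+P_l^2]$. Expand $P_l^2=\sum_k(2k+1)\alpha_kP_k$, apply the same identity to each $P_k$, and use $[D_k]=k$. The result is

$$w_l=\frac14\sum_{k\ \rm even}\alpha_k\big[(2k+1)^2+1\big].\tag{11}$$

For example, $w_0=1/2$, $w_1=31/30$ and $w_2=23/14$, in agreement with the closed-shell energies of Ref. [3].

We next estimate these coefficients. From $A_{j+1}/A_j=(2j+1)/(2j+2)$ one checks that $(j+\frac14)A_j^2$ increases with $j$, while $(j+\frac12)A_j^2$ and $(\lambda_{2j}+1)A_j^2/(4j+1)$ decrease. By Wallis' formula all three tend to $1/\pi$. Hence, for $k=2j\ge2$,

$$\frac1{\pi(\lambda_k+1)}\le\frac{A_j^2}{2k+1}\le\frac1{\pi\lambda_k},\qquad 1\le\frac{d^2-k^2}{d^2}\,\eta_k^2\le1+\frac{2k}{d^2-k^2}.\tag{12}$$

It follows that $\eta_k=1+k^2/2d^2+O(k/d^2+k^4/d^4)$ for $k\le d/2$, and that $\eta_k^2\le2d/(d-k)$ for $k>d/2$. Consequently

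$$\frac d{\pi(\lambda_k+1)}\le v_k\le\frac d{\pi\lambda_k}+\frac c{\sqrt{d(d-k)}},\qquad X_l=\frac{\ln l}\pi+O(1).\tag{13}$$

To evaluate (11), note that (7) implies

$$\alpha_{k+2}(k+2)^2\big[d^2-(k+2)^2\big]=\alpha_k(k+1)^2\big[d^2-(k+1)^2\big].$$

Divide by $2k+3$ and sum over even $k$. With $z=2k+1$, this gives $\sum\alpha_kz^2=(4d^2-1)\sum\alpha_k/(4-z^2)$. Moreover $\sum_{j\ge0}A_j^2/(4-z^2)=1/\pi$, because the terms are the successive differences of $A_j^2k^2/(2k-1)$. The estimates on $\eta_k$ give

$${\sum}'\frac{A_j^2(\eta_k-1)}{z^2-4}=\frac{\ln l}{8\pi d^2}+O(d^{-2}).$$

Thus $\sum\alpha_kz^2=4d/\pi-(\ln l)/2\pi d+O(1/d)$. Adding $\sum\alpha_k=(1+X_l)/d$, we obtain

$$w_l=\frac d\pi+\frac{\ln l}{8\pi d}+O(1/l).\tag{14}$$

The many-body problem is contained in $G_l(n)$. For even $k\ge2$, $T_{km}$ is real, symmetric and traceless, so a particle-hole transformation reverses the sign of $\rho(T_{km})$. Hence $G_l(n)=G_l(qd-n)$. Also $G_l(0)=G_l(d)=0$, the second zero being attained by the fully polarized state, and $G_l(1)=X_l/2$.

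Tracing out one electron from a ground state multiplies the pair part of (9) by $(n-2)/n$. This gives $G_l(n-1)\le X_l/2+(1-2/n)G_l(n)$ for $n\ge2$. Together with particle-hole symmetry,

$$|G_l(n)-G_l(n-1)|\le X_l/2.\tag{15}$$

Our central result is

$$G_l(n)=\frac{l\ln l}{4\pi}\,g(2n/d)+O(l).\tag{16}$$

It implies (2). Indeed, by (14) the two terms of (10) that contain $w$ add up to $-(4q/3\pi)(N/q)^{3/2}-(q/8\pi)\,l\ln l+O(l)$. In addition, $2\sqrt{qN}=2ql+2n/d+O(1/l)$.

The period in (16) has a simple origin. A coherent state $|\Omega\rangle$ of the shell describes an electron on the great circle with normal $\Omega$. The orbits $\Omega$ and $-\Omega$ have the same charge distribution, so the sense of rotation acts like a second spin, and there are $2q$ species to fill. The space of orbits is that of a Landau level on Haldane's sphere [8], and by (13) the interaction on it is essentially logarithmic.

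We first prove the upper bound in (16), using a trial state modeled on the stripes of high Landau levels [9]. Particle-hole symmetry reduces the problem to $n\le d$. We then polarize all spins, and particle-hole symmetry for one spin reduces it to $n\le l$.

Label the orbitals by $a=l-L_z=0,\dots,2l$. Set $\nu=n/l$, and let $\nu_a=\nu$ for $a<l$ and $\nu_a=0$ otherwise. Divide $0\le a<l$ into blocks at the perfect squares. In a block $a'\le a<a''$, occupy the first $\lfloor\nu a''\rfloor-\lfloor\nu a'\rfloor$ orbitals. The occupation numbers $n_a$ sum to $n$, change value $O(\sqrt l)$ times, and satisfy

$$\Big|\sum_{b<a}(n_b-\nu_b)\Big|\le2\sqrt a+2.\tag{17}$$

In this Slater determinant, with density matrix $\gamma$,

$$\langle Q_k\rangle=\sum_m({\rm Tr}\,\gamma T_{km})^2+\sum_{m,a,b}n_a(1-n_b)\,|\langle a|T_{km}|b\rangle|^2.\tag{18}$$

The first terms sum over $k$ to $n$, and the second term is at most $2k+1$. So the correction $c/\sqrt{d(d-k)}$ in (13) contributes $O(l)$, and we may replace $v_k$ by $d/\pi\lambda_k$.

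The $\lambda_k$ are the eigenvalues of $\Delta A=\sum_{\alpha=x,y,z}[L_\alpha,[L_\alpha,A]]$, with $\hbar=1$, and the $T_{km}$ are its eigenvectors. On matrices $A=\sum_aA_a|a\rangle\langle b|$ with fixed $b-a=r\ge0$,

$$(\Delta A)_a=\big[a(d-b)+(b+1)(d-a-1)\big]A_a-\kappa_a\kappa_bA_{a-1}-\kappa_{a+1}\kappa_{b+1}A_{a+1},\tag{19}$$

where $\kappa_a^2=a(d-a)$. For $r=0$ this is the Laplacian of a chain with conductances $\kappa_a^2$. The first term of (18) therefore contributes $(d/\pi)\sum_{a=1}^{2l}I_a^2/\kappa_a^2$, where $I_a$ is the sum of the first $a$ diagonal entries of $(\gamma+\gamma^T)/2-n/d$. By (17), $|I_a|=|I_{d-a}|\le c\sqrt a$ for $a\le l$. This contribution is thus $O(l)$.

For $r>0$, define $\psi_a$ by

$$\frac{\psi_a}{\psi_{a-1}}=\sqrt{\frac{b(d-a)}{a(d-b)}}\ \ge1+\frac rd.$$

Substitution shows that $\psi$ is annihilated by every row of (19) except the last. Likewise $1/\psi$ is annihilated by every row except the first, which gives $rd/\psi_0$. The inverse of this tridiagonal matrix is therefore

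$$(\Delta^{-1})_{aa'}=\frac1{rd}\,\frac{\psi_{\min(a,a')}}{\psi_{\max(a,a')}}\le\frac{(1+r/d)^{-|a-a'|}}{rd}.\tag{20}$$

The diagonal value $1/rd$ is a $3j$ sum rule of a type found by Dunlap and Judd [10].

The projection on even $k$ is $A\mapsto(A+A^T)/2$, and transposition sends the entry $a$ to the entry $2l-r-a$, up to a sign. By (20), the transposed terms sum over $a$ to at most $3/r^2$ in absolute value. They contribute $O(l)$ in total, and we are left with

$$2G_l(n)\le\frac1{2\pi}\sum_{a\ne b}\frac{n_a(1-n_b)}{|a-b|}+O(l).\tag{21}$$

At most $cr\sqrt l$ pairs at distance $r$ have different occupations. Replacing $1/|a-b|$ by $1/\max(|a-b|,\sqrt l)$ therefore costs $O(l)$. The new kernel has maximum and total variation $O(l^{-1/2})$. By (17) and summation by parts, we may then replace $n_a,n_b$ by $\nu_a,\nu_b$, again at a cost $O(l)$.

The pairs with $b<l$ now give at most $\nu(1-\nu)\,l\ln l+O(l)$, and those with $b\ge l$ give $O(l)$. Since $\nu=2n/d+O(1/l)$, the upper bound in (16) follows.

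The lower bound must hold for every correlated state. We obtain it by resolving the interaction into length scales, in the spirit of Fefferman and de la Llave [11], with the help of spin coherent states [12]. Let $t=(1+\Omega\cdot\Omega')/2$. Then $|\langle\Omega|\Omega'\rangle|^2=t^{2l}$ and $d\int|\Omega\rangle\langle\Omega|\,d\Omega=1$. For integer $p\ge0$,

$$(p+1)t^p=\sum_k(2k+1)\beta_k(p)P_k(\Omega\cdot\Omega'),\qquad\beta_k(p)=\prod_{i=1}^k\frac{p+1-i}{p+1+i},\tag{22}$$

where $\beta_k(p)=0$ for $k>p$. With a suitable choice of signs of the $T_{km}$,

$$|\Omega\rangle\langle\Omega|=\sum_{k,m}\sqrt{\beta_k(2l)/d}\;y_{km}(\Omega)\,T_{km}.\tag{23}$$

From ${\rm artanh}\,y\ge2\,{\rm artanh}(y/2)\ge y$ we also have

$$\beta_k(p)\le\beta_k(2p+1)^2\le e^{-\lambda_k/(p+1)}.\tag{24}$$

Consider the rotationally invariant two-body operators

$$V_p=d^2\iint t^p\,|\Omega\rangle\langle\Omega'|\otimes|\Omega'\rangle\langle\Omega|\;d\Omega\,d\Omega'=\sum_kf_k(p)B_k.\tag{25}$$

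Their coefficients are $f_k(p)=d^2\iint t^p|\langle\Omega|T_{km}|\Omega'\rangle|^2$. To compute them, note that $t^p$ is the squared overlap of two coherent states of spin $p/2$. The product of parallel coherent states of spins $l$ and $p/2$ is a coherent state of spin $l+p/2$. Hence $f_k(p)=d^2(d+p)^{-2}\,{\rm Tr}\,\tilde T^2$, where $\tilde T$ is the compression of $T_{km}\otimes1$ to that multiplet.

The operators $\tilde T$ and $T_{km}$ have the same coherent-state expectation values. Applying (23) for both spins therefore gives

$$f_k(p)=\frac d{d+p}\,\frac{\beta_k(2l)}{\beta_k(2l+p)}.$$

Since $\beta_k(s-1)/\beta_k(s)=1-\lambda_k/s(s+1)$, the following sum telescopes:

$$u_k\equiv\frac1\pi\sum_{p=0}^{d-1}\frac{f_k(p)}{d+p+1}=\frac d{\pi\lambda_k}\left[1-\frac{\beta_k(2l)}{\beta_k(2l+d)}\right]\le\min\left(\frac d{\pi\lambda_k},\frac1{2\pi}\right).\tag{26}$$

The last bound uses $f_k(p)\le d/(d+p)$. Thus $u_k$ reproduces the short-wavelength part of $v_k$.

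We need two properties of $V_p$. First, $V_p\mathcal P=d^2\iint t^p\,|\Omega\rangle\langle\Omega|\otimes|\Omega'\rangle\langle\Omega'|$. By (22) and (23),

$$\|V_p\|\le1,\qquad V_p=\frac d{p+1}\sum_k\beta_k(p)\beta_k(2l)B_k\mathcal P,\qquad\sum_k(2k+1)f_k(p)=\frac{d^2}{p+1}.\tag{27}$$

Second, let $|\bar\Omega\rangle$ be the complex conjugate of $|\Omega\rangle$, which is the coherent state at $-\Omega$. Transposing one factor in (25) gives

$$V_p'\equiv\sum_k(-1)^kf_k(p)B_k=d^2\iint t^p\,|\Omega\bar\Omega\rangle\langle\Omega'\bar\Omega'|.$$

The kernel $t^p$ has eigenvalues $\beta_k(p)/(p+1)$, so

$$0\le V_p'\le\frac{d^2}{p+1}\int|\Omega\bar\Omega\rangle\langle\Omega\bar\Omega|\,d\Omega.\tag{28}$$

Also $\sum_k(-1)^k(2k+1)f_k(p)={\rm Tr}\,V'_p\mathcal P=d^2\iint t^p|\langle\Omega'|\bar\Omega\rangle|^2\ge0$. By (8), the operator $\sum_k(-1)^kf_k(p)Q_k$ is therefore nonnegative. This lets us restore the odd multipoles:

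$${\sum}'f_k(p)Q_k\ge\tfrac12F_p-\frac{n^2}d,\qquad F_p=\sum_{k=0}^{2l}f_k(p)Q_k.\tag{29}$$

We now bound $F_p$ by means of the Pauli principle. Let $\rho_{\sigma\sigma'}(A)=\rho(A\otimes|\sigma\rangle\langle\sigma'|)$ and $Z(A)=\sum_{\sigma\sigma'}\rho_{\sigma\sigma'}(A)^\dagger\rho_{\sigma\sigma'}(A)\ge0$. On antisymmetric states, $-\mathcal P$ equals the spin exchange. Hence

$$\sum_mZ(T_{km})=\frac{qn(2k+1)}d-\sum_{i\ne j}(B_k\mathcal P)^{ij}.$$

For a unit vector $\mathbf e$, define

$$\phi_{\mathbf e}=(2p+2)\int\Big(\frac{1+\mathbf e\cdot\Omega}2\Big)^{2p+1}|\Omega\rangle\langle\Omega|\,d\Omega=\sum_{k,m}\beta_k(2p+1)\sqrt{\frac{\beta_k(2l)}d}\;y_{km}(\mathbf e)T_{km}.$$

This is a density matrix of norm at most $(2p+2)/d$, and it commutes with $\mathbf e\cdot\mathbf L$. Put $N_{\mathbf e}=\rho(\phi_{\mathbf e})$. Equations (8), (27) and (24) give

$$F_p\ge\frac d{p+1}\Big[n-\sum_{k,m}\beta_k(p)\beta_k(2l)Z(T_{km})\Big]\ge\frac{d^2}{p+1}\int\big[N_{\mathbf e}-Z(\phi_{\mathbf e})\big]d\mathbf e.\tag{30}$$

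The integrand obeys the operator inequality

$$N_{\mathbf e}-Z(\phi_{\mathbf e})\ge g(N_{\mathbf e})-(2p+2)/d.\tag{31}$$

For $q=1$ this holds because $Z=N_{\mathbf e}^2$ and $0\le N_{\mathbf e}\le1$.

For $q=2$, let $\phi_a$ be the eigenvalues of $\phi_{\mathbf e}$. Let $\mathbf S_a$ be the spin in the corresponding orbital, and $J_a$ the projector on its single occupancy. Then $Z=\frac12N_{\mathbf e}^2+2(\sum_a\phi_a\mathbf S_a)^2$. We have $\mathbf S_a^2=\frac34J_a$, and $\mathbf S_a\cdot\mathbf S_b\le\frac14J_aJ_b$ for $a\ne b$. Moreover $\sum_a\phi_aJ_a\le\min(N_{\mathbf e},2-N_{\mathbf e})$, and these occupation operators commute. Therefore

$$Z\le\tfrac12N_{\mathbf e}^2+\tfrac12\min(N_{\mathbf e},2-N_{\mathbf e})^2+{\rm Tr}\,\phi_{\mathbf e}^2=N_{\mathbf e}-g(N_{\mathbf e})+{\rm Tr}\,\phi_{\mathbf e}^2,$$

which proves (31).

The operators $N_{\mathbf e}$ and $N_{-\mathbf e}$ commute. The function $g$ is subadditive and has slope at most one in absolute value. So, with $x=2n/d$,

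$$g(N_{\mathbf e})+g(N_{-\mathbf e})\ge g(x)-|N_{\mathbf e}+N_{-\mathbf e}-x|.$$

The last term contains only even multipoles, and it is therefore controlled by the energy itself. In any state, let $U=\sum'_{\lambda_k\le d}\langle Q_k\rangle/\lambda_k$. Then

$$\int\big\langle(N_{\mathbf e}+N_{-\mathbf e}-x)^2\big\rangle d\mathbf e=\frac4d{\sum}'\beta_k(2p+1)^2\beta_k(2l)\langle Q_k\rangle\le\frac{4(p+1)}d(U+4).$$

Here we used $\beta_k(2p+1)^2\le(p+1)/\lambda_k$. For the terms with $\lambda_k>d$ we also used $\sum_k\beta_k(2l)Q_k=d\int\rho(|\Omega\rangle\langle\Omega|)^2d\Omega\le4d$. By the Schwarz inequality, (30) and (31) become

$$\langle F_p\rangle\ge\frac{d^2}{p+1}\left[\frac{g(x)}2-\sqrt{\frac{(p+1)(U+4)}d}-\frac{2(p+1)}d\right].$$

Inserting this in (29) and summing over $p$ with the weights of (26), we find

$${\sum}'u_k\langle Q_k\rangle\ge\frac{d\ln d}{4\pi}\,g(x)-cd\sqrt{U+4}.$$

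By (13) and (26), $v_k\ge(1-1/d)u_k$ when $\lambda_k>d$, and $v_k\ge u_k+d/(10\lambda_k)$ when $6\le\lambda_k\le d$. Hence

$${\sum}'v_k\langle Q_k\rangle\ge\frac{d\ln d}{4\pi}\,g(x)+d\Big(\frac U{10}-c\sqrt{U+4}\Big).$$

The last bracket is bounded below by a constant. This completes the proof of (16), and of (i).

We turn to the chemical potential $\mu(N)=E(N)-E(N-1)$ and the capacitance. Equations (10) and (13)–(15) give

$$\mu(N)=N-\frac2\pi\sqrt{N/q}+O\big(\ln(N+1)\big).$$

Since $C_0/C_h=h^{-2}\sum_{i=1}^h[\mu(N+i)-\mu(N+i-h)]$, this proves (iii). When the window lies within one shell, (10) gives

$$\frac{C_0}{C_h}=1+\frac{G_l(n+h)-2G_l(n)+G_l(n-h)}{h^2}.\tag{32}$$

Inserting (16) proves (iv). At a closed shell, $N=ql^2$, we have instead

$$\frac{C_0}{C_h}=1-\frac{w_l-w_{l-1}}h+\frac{G_l(h)+G_{l-1}(h)}{h^2}.\tag{33}$$

For $h=1$ this is the exact formula $C_0/C=1-w_l+w_{l-1}+(X_l+X_{l-1})/2$. Its growth is the counterpart of the familiar logarithmic singularity of the exchange energy at a Fermi surface. Together with (15) and (32), it gives the bound for all $N$ stated in (ii).

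To prove (3), it remains by particle-hole symmetry to show that

$$2G_l(n)=\frac h\pi\ln l+O\big(h\ln(h+1)\big)\tag{34}$$

for $1\le h\le d$, both when $n=h$ and when $q=2$, $n=d-h$. The upper bound follows from (15). The lower bound is trivial for $h>l^{1/20}$, so we assume that $h\le l^{1/20}$ and that $l$ is large. We cannot take Hund's rule for granted next to half filling, because reversing spins can lower the energy of a charge, as it does for quantum Hall skyrmions [13].

For $n=d-h$, choose a ground state with $S_z=S=n/2-K$. Since $f_k(0)=1$, the spin exchange identity gives

$$F_0=nd+\sum_{i\ne j}\mathcal P^{ij}=n(h+1)+2K(n+1-K).$$

By (29),

$${\sum}'\langle Q_k\rangle\ge Kd/4.\tag{35}$$

As $v_k\ge1/\pi d$ and $2G_l(n)\le hX_l$, it follows that $K=O(h\ln l)$.

We regard the state as $K$ spin-down electrons, with charges $s_i=1$, and $K+h$ spin-up holes, with charges $s_i=-1$. There are $M=2K+h$ carriers. For even $k\ge2$ we have $\rho(T_{km})=\sum_is_iT_{km}^{(i)}$, so that $Q_k\le M^2(2k+1)/d$. The case $n=h$ has the same form, with $K=0$ and all $s_i=1$. We split the multipoles at $\Lambda=\sqrt d/M$, and note that $\Lambda\ge2M^4$ for large $l$.

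For the short wavelengths, expand ${\sum}'f_k(p)Q_k$ in the carriers, using $\sum_{k\ \rm even}f_k(p)B_k=(V_p+V_p')/2$. The one-body terms give at least $Md/[2(p+1)]$. The terms containing $V_p$, together with the removal of $k=0$, cost at most $M^2$. The terms containing $V_p'$ are nonnegative for like charges.

For unlike charges we use (28). A given orbital holds at most one hole, so the sum of $V_p'$ over all electron-hole pairs is at most $Kd/(p+1)$. Hence

$${\sum}'f_k(p)Q_k\ge\frac{hd}{2(p+1)}-M^2.$$

In (26) we use this bound for $1\le p<\lfloor\Lambda^2\rfloor$, use (35) for $p=0$, and drop the remaining nonnegative terms. Because $u_k\le1/2\pi$, the multipoles $k\le\Lambda$ contribute only $O(1)$ to $\sum'u_k\langle Q_k\rangle$. For $k>\Lambda$ we have $v_k\ge(1-\Lambda^{-2})u_k$. It follows that

$${\sum_{k>\Lambda}}'v_k\langle Q_k\rangle\ge\frac h\pi\ln\Lambda+\frac K{8\pi}-ch.\tag{36}$$

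For the long wavelengths, let a bar denote the average over the probability density $d^M|\langle\Omega_1\cdots\Omega_M|\Psi\rangle|^2$, summed over spins if necessary. Put $\Gamma_k=\sum_{i,j}s_is_jP_k(\Omega_i\cdot\Omega_j)$, so that $0\le\Gamma_k\le M^2$. Equation (23) gives, for even $k\ge2$,

$$\beta_k(2l)\langle Q_k\rangle=\frac{2k+1}d\Big[\overline{\Gamma_k}-M\big(1-\beta_k(2l)\big)\Big].$$

Since $0\le1-\beta_k(2l)\le\lambda_k/d$, (13) yields

$${\sum_{k\le\Lambda}}'v_k\langle Q_k\rangle\ge\frac{\overline{\mathcal E}}\pi-c,\qquad\mathcal E={\sum_{k\le\Lambda}}'\frac{(2k+1)\Gamma_k}{\lambda_k+1}.\tag{37}$$

We bound the classical energy $\mathcal E$, for every configuration, with the ball construction of Jerrard and Sandier [14]. After an overall change of sign, $\sum_is_i=h$. Let $\sigma$ be the measure that spreads a charge $s_i/2$ uniformly on each of the two circles of angular radius $r=M^2/\Lambda$ about $\pm\Omega_i$. Its harmonic coefficients vanish for odd $k$. For even $k$ they satisfy $\sum_m\sigma_{km}^2=(2k+1)\Gamma_kP_k(\cos r)^2$.

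Bernstein's inequality $P_k(\cos r)^2\le2/(\pi k\sin r)$ [15] shows that the terms $k>\Lambda$ in the sum below are $O(M^2/\Lambda r)=O(1)$ in total. Completing the square, we get for any Lipschitz function $\Phi$ with mean $\Phi_0$

$$\mathcal E+c\ \ge\sum_{k\ge1,\,m}\frac{\sigma_{km}^2}{\lambda_k+1}\ \ge\ 2\int(\Phi-\Phi_0)\,d\sigma-\int\big(|\nabla\Phi|^2+\Phi^2\big)d\Omega.\tag{38}$$

To construct $\Phi$, start from the $2M$ closed caps bounded by the circles, and increase all radii by a common factor. Whenever two caps meet, including at the start, replace them by a cap that contains both and whose radius is the sum of theirs. Let the total radius $\tau$ run from $2Mr$ to $1/M$, and put $\ell=\ln(\Lambda/2M^4)$ for the logarithm of the ratio of these two values.

At each stage, the charges $z_B$ of the caps $B$ are multiples of $\frac12$ that sum to $h$. Hence $\sum z_B^2\ge h/2$. The weights $b_B=hz_B/\sum z_B^2$ therefore obey $\sum b_Bz_B=h$ and $\sum b_B^2\le2h$. Define

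$$\Phi=\int_{2Mr}^{1/M}\frac{d\tau}\tau\sum_Bb_B\mathbf 1_B.$$

This function is Lipschitz. Its gradient vanishes except on the disjoint annuli swept out by the caps, where $|\nabla\Phi|=|b_B|/\theta$ at angular radius $\theta$. A cap of radius $\theta$ has measure $\sin^2(\theta/2)$. It follows that

$$\int\Phi\,d\sigma=h\ell,\qquad\int|\nabla\Phi|^2d\Omega\le h\ell,\qquad\Phi_0^2\le\int\Phi^2d\Omega\le\frac h{2M^2}\le1.$$

Thus (38) gives $\mathcal E\ge h\ell-ch$. Adding (36) and (37), we obtain

$$2G_l(n)\ge\frac h\pi\big[\ln d-6\ln(h+2K)\big]+\frac K{8\pi}-ch\ \ge\ \frac h\pi\ln d-ch\ln(h+1).$$

The last step holds because the cost of the reversed spins grows linearly in $K$, while the gain grows only logarithmically. This proves (34), and hence (ii).

In conclusion, we have obtained the interaction energy of the strongly confined spherical dot for every electron number, up to $O(\sqrt N)$. The leading correction to $N^2/2$ is of order $N^{3/2}$, and no term linear in $N$ accompanies it. Equation (4) establishes the validity on average of the semiclassical picture proposed in Ref. [2]. The 25% bound suggested there does not persist, however, since the capacitance vanishes logarithmically at closed and half-filled shells. Spin and sense of rotation together divide each shell into four parts.

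These results take the limit $R/a_0\to0$ before $N$ becomes large. They fix the energy of an open shell, but they do not identify its ground state with the striped trial state. Away from closed and half-filled shells they determine the averaged capacitance, while the single-electron addition energy is only bounded.

---

[1] D. V. Averin and K. K. Likharev, in *Mesoscopic Phenomena in Solids*, edited by B. L. Altshuler, P. A. Lee, and R. A. Webb (Elsevier, Amsterdam, 1991).

[2] L. Belkhir, Phys. Rev. B **50**, 8885 (1994).

[3] P.-F. Loos and P. M. W. Gill, J. Chem. Phys. **135**, 214111 (2011); P. M. W. Gill and P.-F. Loos, Theor. Chem. Acc. **131**, 1069 (2012).

[4] C. Beltrán, J. Marzo, and J. Ortega-Cerdà, J. Complexity **37**, 76 (2016).

[5] A. Wójs and J. J. Quinn, arXiv:cond-mat/9810079 and cond-mat/9903145.

[6] L. Frigato, A. Bardin, and L. Salasnich, arXiv:2512.16384.

[7] H. Kunz and R. Rueedi, arXiv:0910.4459 and 0912.4463.

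[8] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[9] A. A. Koulakov, M. M. Fogler, and B. I. Shklovskii, Phys. Rev. Lett. **76**, 499 (1996); R. Moessner and J. T. Chalker, Phys. Rev. B **54**, 5006 (1996).

[10] B. I. Dunlap and B. R. Judd, J. Math. Phys. **16**, 318 (1975).

[11] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).

[12] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); F. A. Berezin, Commun. Math. Phys. **40**, 153 (1975).

[13] S. L. Sondhi, A. Karlhede, S. A. Kivelson, and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

[14] R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier, J. Funct. Anal. **152**, 379 (1998).

[15] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, Providence, 1975), Theorem 7.3.3.
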